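\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{definition}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newenvironment{remark}{\par\medskip\noindent{\sc Remark.} }{\par\medskip}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Cost of Divided Ownership:\\ Price Competition in General Congested Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract}
A trip through a communication or road network usually crosses congestible links that belong to several profit-maximizing providers. Tight bounds on the resulting loss of welfare are known for parallel links and for parallel chains of links. General topologies were left open by Acemoglu and Ozdaglar (2007). We consider an arbitrary network joining an origin to a destination, with arbitrary ownership of links, convex latencies and concave inverse demand. If a route meets at most $k$ providers, then every pure equilibrium in which no useful route is priced out of the market attains at least $2/(k+2)$ of the optimal welfare, and this is tight for every $k$. At a regular equilibrium the bound also holds with routes priced out, provided that their owners cannot jointly profit from reopening one. We give extensions to many origin--destination pairs and stronger bounds for inelastic demand. The proofs use a deviation that resembles a response observed in markets with unlicensed spectrum: a provider that loses traffic to a congestible alternative raises its price by the amount of congestion it has shed.
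\end{abstract}

\section{Introduction}

Few large networks have a single owner. Internet traffic passes through access and transit providers, and a long drive may use several privately operated toll roads. Each Service Provider (SP) sets its own prices, and each customer weighs those prices against delay. Whether such markets need regulation depends on how much welfare they lose relative to a centrally managed network.

Two effects work against each other. An SP that owns a congestible link has a reason to limit congestion on it, since customers pay more for better service. It also has market power, because the customers it turns away crowd the alternatives and make them less attractive. When links are in parallel, the balance is well understood. In a general network one SP can be a competitor of another on some routes and a complement on others, and a single price change can move traffic in either direction on distant links. \citet{AO07a}, who obtained the tight bounds for parallel links with inelastic demand, left general topologies as an open problem. This paper determines the worst-case loss of welfare for those topologies.

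Our argument has a parallel in the study of unlicensed spectrum by \citet{NZBHV15}. In their market an incumbent competes with a free, congestible band. Over a range of bandwidths the incumbent answers a loss of customers with a price {\em increase}, which exactly offsets the fall in its own congestion and leaves its delivered price unchanged. There this response explains why free capacity can lower welfare. Here we use a similar deviation to test an equilibrium. To one SP, the rest of the network at fixed prices is a congestible band that it does not control. We let the SP cut all of its prices slightly and then, on each link that fails to gain its share of traffic, raise the price by the congestion saved. The fact that this does not pay gives an inequality in which the topology plays no role.

One qualification is unavoidable. Two SPs in series can both charge so much that neither can attract a customer on its own, and welfare is then zero. We call a route {\em blocked} if it would attract customers at a low enough price but is priced strictly out of the market. \citet{AO07b} exclude such coordination failures by considering strict equilibria, which have no blocked routes.

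Let $k$ be the largest number of SPs on a route used by the social optimum. We obtain the following for an arbitrary network with one origin and one destination.
\begin{itemize}
\item[1.)] At a pure equilibrium with no blocked route, the loss of welfare is at most $k/2$ times total revenue. Welfare is therefore at least $2/(k+2)$ of the optimum, and this is tight for every $k$.
\item[2.)] At a regular equilibrium the same bound holds in the presence of blocked routes, unless the owners of one of them could jointly gain by offering a through fare on it.
\item[3.)] If latencies vanish at zero load, every pure equilibrium that serves all customers attains half of the optimal welfare, whatever the value of $k$.
\item[4.)] If all customers have the same valuation, the worst ratio of optimal to equilibrium welfare in the first result improves to $k/4+O(1)$.
\end{itemize}
The third result also holds with many origin--destination pairs. So do the other three if each SP owns one link, and so do the first two under arbitrary ownership if $k\ge5$.

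The worst case in the first result is a chain of $k$ uncongested links, the complementary monopoly of \citet{Cournot38}. Congestion, overlapping routes and Braess subnetworks add nothing to it. This is reminiscent of the theorem of \citet{Roughgarden03} that the inefficiency of unpriced routing does not depend on topology. With prices, one feature of the network does matter: the number of owners that a customer must pay.

The closest earlier work concerns special topologies. For parallel links and a common valuation, \citet{AO07a} prove tight efficiency bounds of $5/6$ when latencies vanish at zero load and $2\sqrt2-2$ otherwise. \citet{HTW07} give a constant bound for concave demand, and \citet{Ozdaglar08} finds the tight value $2/3$, which is a special case of our first result with $k=1$. For parallel chains, \citet{AO07b} show that the loss is unbounded as the chains grow. They also prove the bound $1/2$ for strict equilibria that serve all demand when latencies vanish at zero load. \citet{MW07} analyze parallel links through an electrical analogy, which \citet{Musacchio09} extends to parallel chains with affine latencies. The quadratic terms in our main lemma can be read as the energy of a current, as in their work. In all of these networks distinct routes share no link.

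General networks have been studied under other assumptions. \citet{HOA06} consider a single owner, \citet{Melo14} considers random route choice, and \citet{CGLNS22} show that link-specific price caps can induce the optimal flow. \citet{CR08} replace congestion by hard capacities, and \citet{AS15} replace it by production costs. The latter obtain a factor $1+M/2$ under concave demand for a selected equilibrium, where $M$ counts monopolies. Pure equilibria can fail to exist even on parallel links \citep{AO07a,HSV19}. Like the tight bounds above, ours apply to the pure equilibria that do exist.

Section~\ref{sec:model} describes the market, Section~\ref{sec:results} presents the results, and Section~\ref{sec:conclusions} concludes. The appendices contain the remaining proofs and the examples.

\section{The Model}\label{sec:model}

We describe the model with several markets, each corresponding to an origin--destination pair. The setting of the open problem is the case of one market.

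\medskip
\noindent{\bf Service Providers}\\
A finite set $E$ of links is partitioned among the SPs. SP $i$ owns the links in $E_i$ and announces a price $p_e\ge0$ for each of them. A link with load $u$ imposes a congestion cost, or latency, $l_e(u)\ge0$ on each of its users. Every $l_e$ is nondecreasing, convex and continuously differentiable.

\medskip
\noindent{\bf Customers}\\
There are finitely many markets. Market $w$ has a mass $d_w>0$ of infinitesimal customers and an inverse demand $P_w:[0,d_w]\to[0,\infty)$ that is continuous, nonincreasing and concave. It also has a finite set of routes, each of which is a set of links. Every route belongs to one market. We write $i\in r$ if route $r$ contains a link of SP $i$, and $r\in w$ if $r$ belongs to market $w$.

For any real vector $x=(x_r)$ indexed by routes, put
$$x_e=\sum_{r\ni e}x_r,\qquad x_w=\sum_{r\in w}x_r .$$
The vector is a {\em flow} if all $x_r\ge0$ and all $x_w\le d_w$. A flow {\em uses} $r$ if $x_r>0$. The unit vector of route $r$ is $\one_r$.

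\medskip
\noindent{\bf Pricing Game and Equilibrium}\\
The fare on route $r$ is $p(r)=\sum_{e\in r}p_e$, and its {\em delivered price} is $p(r)+\sum_{e\in r}l_e(x_e)$. Let $\Delta_w$ be the smaller of $P_w(x_w)$ and the lowest delivered price in market $w$. A flow is a {\em Wardrop flow} \citep{Wardrop52} if every used route of $w$ has delivered price $\Delta_w$, and $P_w(x_w)=\Delta_w$ whenever $x_w<d_w$. Equivalently,
\begin{equation}\label{eq:vi}
\sum_e\big(p_e+l_e(x_e)\big)(y_e-x_e)-\sum_wP_w(x_w)(y_w-x_w)\ge0\quad\text{for all flows }y.
\end{equation}
For a route vector $c$ let $R_i(c)=\sum_{e\in E_i}p_ec_e$. The revenue of SP $i$ is $\pi_i=R_i(x)$, and total revenue is $\Pi=\sum_i\pi_i$.

\begin{definition}
A pair $(p,x)$ is an {\em equilibrium} if $x$ is a Wardrop flow at $p$, and no SP can change its own prices so that its revenue is higher at a resulting Wardrop flow.
\end{definition}

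\begin{remark}
It does not matter how customers break ties after a deviation. Let $x'$ be a Wardrop flow at $p'$, and let $x''$ be any Wardrop flow after SP $i$ multiplies its prices in $p'$ by $1-\eta$. Adding the two instances of \eqref{eq:vi} gives $\sum_{e\in E_i}p'_ex''_e\ge\sum_{e\in E_i}p'_ex'_e$. The SP can thus secure a fraction $1-\eta$ of its revenue at $x'$, for any $\eta\in(0,1)$.
\end{remark}

The {\em margin} of a route $r\in w$ is $m_r=\Delta_w-\sum_{e\in r}l_e(x_e)$, the highest fare at which it is competitive. We always have $p(r)\ge m_r$.

\begin{definition}
A route is {\em tight} if $p(r)=m_r$, and {\em blocked} if $p(r)>m_r>0$.
\end{definition}

Used routes are tight. An unused route is not blocked if it is tight, or if it would attract nobody at any positive fare.

\medskip
\noindent{\bf Social Welfare and Customer Surplus}\\
The social welfare of a flow $y$ is
$$SW(y)=\sum_w\int_0^{y_w}P_w(q)\,dq-\sum_ey_el_e(y_e),$$
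and $SW^*$ is its maximum over all flows. At a Wardrop flow $x$, welfare equals $\Pi$ plus the customer surplus $\sum_w\int_0^{x_w}(P_w(q)-\Delta_w)\,dq$. The surplus is nonnegative, so $\Pi\le SW(x)$.

\section{Main results}\label{sec:results}

We first derive an inequality satisfied by the prices of each SP, and then sum it over the SPs to bound welfare. Throughout, $(p,x)$ is an equilibrium and $a_e=l_e'(x_e)$. If $x_w<d_w$, then $-\beta_w$ denotes the right derivative of $P_w$ at $x_w$, which is finite by concavity. If $x_w=d_w$, we set $\beta_w=0$.

\subsection{Equilibrium Prices}

Call a route vector $c$ {\em admissible} if it is supported on tight routes, $c_r\ge0$ on unused routes, $c_w\ge0$ in every market, and $c_w=0$ whenever $x_w=d_w$. Such a vector is a direction in which customers are willing to move at the current prices.

\begin{lemma}\label{lem:price}
For every SP $i$, every admissible $c$ and every $\rho>0$, we have $R_i(c)\le B_i(c,\rho)$, where
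$$B_i(c,\rho)=\rho\pi_i+\sum_{e\in E_i}a_e\max_{z\ge x_e}\big(zc_e-\rho z^2\big)
+\frac1{4\rho}\Big(\sum_{e\notin E_i}a_ec_e^2+\sum_w\beta_wc_w^2\Big).$$
\end{lemma}

Roughly, an SP cannot be charging much for traffic that a small price cut would attract in large amounts. A proportional cut alone would give the lemma with the maximum taken over all real $z$. The restriction to $z\ge x_e$ comes from the price increase described in the introduction. It allows the middle term to be negative, and this will pay for the congestion terms of the other SPs.

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:price}:}
Since $B_i(c,\rho)=\rho B_i(c/\rho,1)$, we may take $\rho=1$. Fix $M\ge\max_e(2x_e+|c_e|)$. All limits are taken as $\epsilon\downarrow0$.

{\em The deviation.} For $e\in E_i$ define
$$q_e(u)=(1-\epsilon)p_e+a_e\min\big\{\big((1+\epsilon)x_e-u\big)^+,\ \epsilon M\big\},$$
and for other links let $q_e(u)=p_e$. The second term is a surcharge that offsets, to first order, the congestion saved when the load falls short of $(1+\epsilon)x_e$. Let $x'$ minimize
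$$\sum_e\int_0^{x'_e}\big(q_e(u)+l_e(u)\big)\,du-\sum_w\int_0^{x'_w}P_w(u)\,du$$
over the compact convex set of flows, and set $p'_e=q_e(x'_e)\ge0$. The objective is continuously differentiable, and its first-order condition is \eqref{eq:vi} for $(p',x')$. So $x'$ is a Wardrop flow at $p'$, which differs from $p$ only on $E_i$.

Put $z=(x'-x)/\epsilon$, and for $e\in E_i$ put $\mu_e=\min\{(x_e-z_e)^+,M\}$. Then $p'_e-p_e=\epsilon(a_e\mu_e-p_e)$ on $E_i$.

{\em Secant slopes.} Define $s_e,s_w\ge0$ by
$$l_e(x'_e)-l_e(x_e)=s_e(x'_e-x_e),\qquad P_w(x_w)-P_w(x'_w)=s_w(x'_w-x_w),$$
with $s_e=a_e$ if $x'_e=x_e$ and $s_w=0$ if $x'_w=x_w$. Adding \eqref{eq:vi} for $(p,x)$ and for $(p',x')$ gives
$$\sum_es_e(x'_e-x_e)^2+\sum_ws_w(x'_w-x_w)^2\le\sum_e(p_e-p'_e)(x'_e-x_e)=O(\epsilon).$$
Take any subsequence along which $x'_e$ converges. If the limit is $x_e$, then $s_e\to a_e$. Otherwise $s_e\to0$, so $l_e$ is constant between $x_e$ and the limit, and $a_e=0$. Hence $s_e\to a_e$ in all cases, and $x'_e\to x_e$ if $a_e>0$. The same argument, together with concavity, gives $\limsup s_w\le\beta_w$ when $x_w<d_w$.

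{\em The customers' response.} For small $\epsilon$, admissibility makes $x+\epsilon c$ a flow. It also gives
$$\sum_e\big(p_e+l_e(x_e)\big)c_e-\sum_wP_w(x_w)c_w=\sum_w\big(\Delta_w-P_w(x_w)\big)c_w=0.$$
Add \eqref{eq:vi} for $(p',x')$ with $y=x+\epsilon c$ to \eqref{eq:vi} for $(p,x)$ with $y=x'$. Subtract $\epsilon$ times the last identity and divide by $\epsilon^2$. The result is
\begin{equation}\label{eq:response}
R_i(c)\le R_i(z)+\sum_{e\in E_i}a_e\mu_e(c_e-z_e)+\sum_es_ez_e(c_e-z_e)+\sum_ws_wz_w(c_w-z_w).
\end{equation}

{\em The SP's incentive.} The deviation does not pay, so $\sum_{e\in E_i}p'_ex'_e\le\pi_i$. This reads
$(1-\epsilon)R_i(z)\le\pi_i-\sum_{e\in E_i}a_e\mu_ex'_e$. Since $0\le\mu_e\le M$ and $a_ex'_e\to a_ex_e$,
$$R_i(z)\le\pi_i-\sum_{e\in E_i}a_e\mu_ex_e+o(1).$$
Substitute this in \eqref{eq:response}. Apply $z(c-z)\le c^2/4$ to the markets and to the links outside $E_i$, recalling that $c_w=0$ if $x_w=d_w$. We obtain
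$$R_i(c)\le\pi_i+\sum_{e\in E_i}T_e+\frac14\Big(\sum_{e\notin E_i}a_ec_e^2+\sum_w\beta_wc_w^2\Big)+o(1),$$
where $T_e=(s_ez_e+a_e\mu_e)(c_e-z_e)-a_e\mu_ex_e$.

It remains to show that $\limsup T_e\le a_e\max_{z\ge x_e}z(c_e-z)$. If $a_e=0$, then $T_e\le s_ec_e^2/4\to0$. If $a_e>0$, then $T_e\to-\infty$ along any subsequence with $|z_e|\to\infty$. Where $z_e$ stays bounded, $T_e=a_e\varphi(z_e)+o(1)$, with
$$\varphi(z)=\begin{cases}
z(c_e-z),& z\ge x_e,\\
x_e(c_e-x_e),& x_e-M\le z\le x_e,\\
(z+M)(c_e-z)-Mx_e,& z\le x_e-M.
\end{cases}$$
This function is continuous. On the last interval its derivative is $c_e-M-2z\ge c_e+M-2x_e\ge0$. Its maximum is therefore attained at some $z\ge x_e$. \qed

\subsection{Social Welfare}

We distinguish three settings:
\begin{itemize}
\item[(A)] there is one market, and ownership is arbitrary;
\item[(B)] there are any number of markets, and each SP owns one link;
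\item[(C)] markets and ownership are both arbitrary, and $k\ge5$.
\end{itemize}

\subsubsection{Equilibria without blocked routes:}

\begin{theorem}\label{thm:main}
Let $k\ge1$, and assume (A), (B) or (C). Let $(p,x)$ be an equilibrium, and let $y$ be a flow such that every route used by $y$ meets at most $k$ SPs and is not blocked.
\begin{itemize}
\item[\bf (i)] We have
$$SW(y)\le SW(x)+\frac k2\,\Pi\le\Big(1+\frac k2\Big)SW(x).$$
\item[\bf (ii)] For every $k$, equality holds for some one-market equilibrium with positive welfare and no blocked route, with $y$ optimal.
\end{itemize}
\end{theorem}

If no route is blocked we may take $y$ to be optimal, and then $SW(x)\ge\frac{2}{k+2}SW^*$. This covers two familiar cases. First, suppose that the routes are the origin--destination paths of a directed graph and that every link carries traffic. Each link then lies on a cheapest path, so its price plus latency is the difference between the distances of its endpoints from the origin. Hence all routes are tight. Second, separately owned parallel links are never blocked in equilibrium, because the owner of a blocked link would gain by charging a positive price below its margin.

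The proof of (i) is in Appendix~\ref{app:main}, and the example for (ii) is in Appendix~\ref{app:tight}. The idea is as follows. We offer each SP the part of $y$ that passes through its own links, and make room for it by thinning the equilibrium flow proportionally. Lemma~\ref{lem:price} bounds what the SP charges for this traffic in terms of the congestion that the move would create. Each customer in $y$ is offered to at most $k$ SPs, so the congestion on a link is counted at most $k$ times, however large the network is. What remains is a quadratic inequality for each link.

\begin{remark}
Adding links or capacity cannot lower $SW^*$. So if a band is added to a market of separately owned bands and licensed to an entrant, welfare at any new equilibrium is at least $2/3$ of its former level. If the band is left unlicensed, \citet{NZBHV15} show that welfare can fall to about $62\%$ of that level. Appendix~\ref{app:limits} shows that no bound relative to $SW^*$ survives the presence of a single unowned link.
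\end{remark}

\subsubsection{Equilibria with blocked routes:}

In a large network some routes may well be blocked. Their owners then have a simple remedy, familiar from interline agreements: they can sell the route at a through fare and leave all link prices as they are.

\begin{definition}
An unused route $r$ can be {\em opened} if replacing its fare $p(r)$ by some $f\ge0$, with all other fares unchanged, raises the joint revenue of the SPs $i\in r$ at a resulting Wardrop flow.
\end{definition}

The joint revenue accounts for any traffic diverted from the other routes of these SPs, so a blocked route need not be worth opening. Call an equilibrium {\em regular} if every tight route is used, $a_e>0$ whenever $x_e>0$, and every market with $x_w>0$ has $x_w<d_w$, $\beta_w>0$ and $P_w$ continuously differentiable near $x_w$.

\begin{theorem}\label{thm:open}
Suppose that every route used by some optimal flow meets at most $k$ SPs, and assume (A), (B) or (C). At a regular equilibrium in which no route can be opened,
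$$SW^*\le SW(x)+\frac k2\,\Pi\le\Big(1+\frac k2\Big)SW(x).$$
The factor $1+k/2$ cannot be improved.
\end{theorem}

\noindent{\bf Proof:} See Appendix~\ref{app:open}.

\medskip
At a regular equilibrium, then, any larger loss implies that the owners of some route are passing up a joint gain.

\subsection{Inelastic Demand}

The tight example for Theorem~\ref{thm:main} leaves many customers with low valuations unserved. The bound improves if all customers are served, or if they share one valuation. The next theorem extends the bound of \citet{AO07b} from parallel chains to all networks. It places no restriction on markets, ownership or blocked routes.

\begin{theorem}\label{thm:half}
Suppose that $l_e(0)=0$ for all $e$. Every equilibrium with $x_w=d_w$ for all $w$ satisfies $SW(x)\ge SW^*/2$, and the constant cannot be improved.
\end{theorem}

\noindent{\bf Proof:}
Lemma~\ref{lem:price} with $c=0$ and $\rho=1$ gives $\sum_{e\in E_i}a_ex_e^2\le\pi_i$. Convexity and $l_e(0)=0$ give $l_e(x_e)\le a_ex_e$. Therefore
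$$SW^*\le\sum_w\int_0^{d_w}P_w(q)\,dq=SW(x)+\sum_ex_el_e(x_e)\le SW(x)+\Pi\le2\,SW(x).$$
Tightness is verified in Appendix~\ref{app:tight}. \qed

Our last theorem concerns a common valuation, the demand model of \citet{AO07a}.

\begin{theorem}\label{thm:box}
Assume (A) or (B), and let every $P_w$ be constant. For $(p,x)$ and $y$ as in Theorem~\ref{thm:main},
$$SW(y)\le\frac{k+7}{4}\,SW(x).$$
The factor cannot be reduced below $(k+1)^2/(4k)$, which exceeds $(k+2)/4$.
\end{theorem}

\noindent{\bf Proof:} See Appendix~\ref{app:box}.

\section{Conclusions}\label{sec:conclusions}

Apart from blocked routes, the worst-case cost of divided ownership in a congested network is set by the number of owners that a customer must pay. For one origin and one destination the factor is exactly $1+k/2$. For policy, this suggests attending to how ownership is divided along routes, and allowing owners to agree on through fares for unused routes.

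Some questions remain. We have not determined the exact factor when there are many markets, SPs own several links, and $k\le4$. Theorem~\ref{thm:main}, applied with $k=5$, bounds it by $7/2$. For a common valuation our upper and lower bounds differ by an additive amount below $5/4$. Finally, we have not addressed when pure equilibria exist, or how mixed equilibria perform.

\appendix
\section{Missing Proofs}

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{app:main}

\noindent{\bf The loss in terms of margins}\\
Let $\delta_w=(y_w-x_w)^+$. Convexity gives $l_e(y_e)\ge l_e(x_e)+a_e(y_e-x_e)$. We also have
$$\int_{x_w}^{y_w}P_w(q)\,dq\le\Delta_w(y_w-x_w)-\tfrac12\beta_w\delta_w^2 .$$
For $y_w\le x_w$ this holds because $P_w\ge\Delta_w$ on $[0,x_w]$. For $y_w>x_w$ it follows from $P_w(x_w)=\Delta_w$ and concavity. Since $\sum_rm_rx_r=\Pi$, these two bounds yield
\begin{equation}\label{eq:loss}
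SW(y)-SW(x)\le\sum_rm_ry_r-\Pi-\sum_ea_ey_e(y_e-x_e)-\frac12\sum_w\beta_w\delta_w^2 .
\end{equation}

\noindent{\bf A direction for each SP}\\
Let $u^i_r=y_r$ if $i\in r$ and $m_r>0$, and let $u^i_r=0$ otherwise. Define
$$\theta_{iw}=\frac{u^i_w}{\max\{x_w,y_w\}},\qquad v^i_r=\theta_{iw}x_r\ \ (r\in w),\qquad c^i=u^i-v^i,$$
with $0/0=0$. Then $c^i_w=\theta_{iw}\delta_w$. A route used by $u^i$ has a positive margin and is not blocked, so it is tight. Hence $c^i$ is admissible, and
\begin{equation}\label{eq:margins}
\sum_rm_ry_r\le\sum_iR_i(u^i)=\sum_i\big(R_i(c^i)+R_i(v^i)\big).
\end{equation}

Each route used by $y$ meets at most $k$ SPs. Thus $0\le\theta_{iw}\le1$ and $\sum_i\theta_{iw}\le k$. It follows that $0\le v^i_e\le x_e$ and $\sum_iv^i_e\le kx_e$. Also $0\le u^i_e\le y_e$. Such a route through $e$ meets at most $k-1$ SPs besides the owner of $e$, so $\sum_{i:\,e\notin E_i}u^i_e\le(k-1)y_e$. Using $(c^i_e)^2\le(u^i_e)^2+(v^i_e)^2$, we obtain
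\begin{equation}\label{eq:count}
\sum_{i:\,e\notin E_i}(c^i_e)^2\le(k-1)y_e^2+kx_e^2,\qquad \sum_i(c^i_w)^2\le k\delta_w^2 .
\end{equation}

\noindent{\bf Settings (A) and (B)}\\
In both settings there is a number $\theta_i\in[0,1]$ with $v^i_e=\theta_ix_e$ for all $e\in E_i$. In (A) this is because there is one market, and in (B) because $E_i$ is one link. Thus $R_i(v^i)=\theta_i\pi_i$.

Fix $\rho>0$, and apply Lemma~\ref{lem:price} to $c^i$ with parameter $\rho+1-\theta_i\ge\rho$. For $e\in E_i$ and $z\ge x_e$,
$$zc^i_e-(\rho+1-\theta_i)z^2\le z(y_e-\theta_ix_e)-(1-\theta_i)zx_e-\rho z^2=z(y_e-x_e)-\rho z^2 .$$
Consequently
\begin{align*}
R_i(c^i)+R_i(v^i)-\pi_i\le{}&\rho\pi_i+\sum_{e\in E_i}a_e\max_{z\ge x_e}\big(z(y_e-x_e)-\rho z^2\big)\\
&+\frac1{4\rho}\Big(\sum_{e\notin E_i}a_e(c^i_e)^2+\sum_w\beta_w(c^i_w)^2\Big).
\end{align*}
Sum over $i$ and use \eqref{eq:loss}, \eqref{eq:margins} and \eqref{eq:count}. This gives
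\begin{equation}\label{eq:master}
SW(y)-SW(x)\le\rho\,\Pi+\sum_ea_e\Phi_\rho(x_e,y_e)+\Big(\frac k{4\rho}-\frac12\Big)\sum_w\beta_w\delta_w^2,
\end{equation}
where, for numbers $X,Y\ge0$,
$$\Phi_\rho(X,Y)=\max_{z\ge X}\big(z(Y-X)-\rho z^2\big)+\frac{(k-1)Y^2+kX^2}{4\rho}-Y(Y-X).$$
If $Y-X\le2\rho X$, the maximum is at $z=X$, and
\begin{equation}\label{eq:boundary}
\Phi_\rho(X,Y)=\frac{(k-1)Y^2+kX^2}{4\rho}-(Y-X)^2-\rho X^2 .
\end{equation}
Otherwise the maximum equals $(Y-X)^2/(4\rho)$, and
\begin{equation}\label{eq:interior}
\Phi_\rho(X,Y)=\frac{kY^2-X\big(2Y-(k+1)X\big)}{4\rho}-Y(Y-X).
\end{equation}

Take $\rho=k/2$. The last term of \eqref{eq:master} vanishes, so it suffices to show that $\Phi_{k/2}\le0$. In case \eqref{eq:boundary},
$$-2k\,\Phi_{k/2}(X,Y)=(k+1)Y^2-4kXY+k(k+1)X^2 .$$
This form is nonnegative, because its discriminant is $-4k(k-1)^2$. In case \eqref{eq:interior} we have $Y>(k+1)X\ge2X$, so $\Phi_{k/2}(X,Y)\le Y^2/2-Y(Y-X)\le0$.

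\medskip
\noindent{\bf Setting (C)}\\
Here we use only $R_i(v^i)\le\pi_i$ and $c^i_e\le y_e$, and apply Lemma~\ref{lem:price} with $\rho=k/2$. The demand terms cancel as before. The inequality needed for each link is now
$$\max_{z\ge X}\Big(zY-\frac k2z^2\Big)+\frac{(k-1)Y^2+kX^2}{2k}\le Y(Y-X).$$
If $Y\le kX$, this is equivalent to $(k+1)Y^2-4kXY+k(k-1)X^2\ge0$. The discriminant is $4k(4k+1-k^2)$, which is negative for $k\ge5$. If $Y>kX$, the left side equals $(X^2+Y^2)/2$, which is at most $Y(Y-X)$ since $Y\ge5X$.

In each setting $SW(y)-SW(x)\le k\Pi/2$, and $\Pi\le SW(x)$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:open}}\label{app:open}

For route vectors $b,c$ define
$$\langle b,c\rangle=\sum_ea_eb_ec_e+\sum_w\beta_wb_wc_w .$$
Let $\mathcal C$ be the space of vectors supported on used routes. Let $\mathcal C_0$ be a complement in $\mathcal C$ of the subspace on which all $c_e$ and $c_w$ vanish. By regularity the form is positive definite on $\mathcal C_0$. Hence for each SP there is a $z^i\in\mathcal C_0$ with
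$$\langle z^i,c\rangle=R_i(c)\quad\text{for all }c\in\mathcal C .$$

Consider prices $p'$ near $p$, and possibly a small mass $\epsilon\ge0$ placed on an unused route $r$. We seek $b\in\mathcal C_0$ such that $x'=x+\epsilon\one_r+b$ satisfies
\begin{equation}\label{eq:ift}
\sum_e\big(p'_e+l_e(x'_e)\big)c_e=\sum_wP_w(x'_w)c_w\quad\text{for all }c\in\mathcal C .
\end{equation}
It is enough to impose these equations for $c\in\mathcal C_0$. They involve only loaded links and served markets, so they are continuously differentiable. They hold at $(p',\epsilon,b)=(p,0,0)$, where their derivative in $b$ is the form $\langle\cdot,\cdot\rangle$. The implicit function theorem gives a continuously differentiable solution $b(p',\epsilon)$.

For small perturbations, the routes used by $x$ keep positive flow and have delivered price $P_w(x'_w)$. All other routes, at the fares given by $p'$, remain strictly more expensive. Thus $x'$ is a Wardrop flow at $p'$ when $\epsilon=0$.

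\medskip
\noindent{\bf Changing one price}\\
Let $\epsilon=0$ and vary the price of one link $e\in E_i$. Differentiating \eqref{eq:ift} gives $\langle\dot b,c\rangle=-c_e$ for $c\in\mathcal C$. The revenue of SP $i$ changes at rate $x_e+\langle z^i,\dot b\rangle=x_e-z^i_e$. In equilibrium, therefore, $z^i_e\ge x_e$, with equality if $p_e>0$. It follows that $\langle z^i,z^i\rangle=R_i(z^i)=\pi_i$. Maximizing term by term, we find that for {\em every} route vector $c$ and every $\rho>0$,
\begin{equation}\label{eq:shadow}
\langle z^i,c\rangle=\rho\pi_i+\langle z^i,c\rangle-\rho\langle z^i,z^i\rangle\le B_i(c,\rho).
\end{equation}

\noindent{\bf Opening one route}\\
Let $p'=p$, and let $r\in w$ be unused with $m_r>0$. For small $\epsilon>0$, the flow $x'$ is a Wardrop flow when $r$ is sold at the fare $f=P_w(x'_w)-\sum_{e\in r}l_e(x'_e)$. This fare tends to $m_r>0$. Differentiating \eqref{eq:ift} in $\epsilon$ gives $\langle\dot b+\one_r,c\rangle=0$ for $c\in\mathcal C$, so $R_i(\dot b)=-\langle z^i,\one_r\rangle$.

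The joint revenue of the owners is $f\epsilon+\sum_{i\in r}R_i(x+b)$. Since $r$ cannot be opened, its right derivative at $\epsilon=0$ is at most zero. That is,
\begin{equation}\label{eq:noopen}
m_r\le\sum_{i\in r}\langle z^i,\one_r\rangle .
\end{equation}
For a used route \eqref{eq:noopen} holds with equality, both sides being $p(r)$.

Now let $y$ be the optimal flow in the statement, and define $u^i,v^i,c^i$ as in Appendix~\ref{app:main}. Because $v^i\in\mathcal C$, inequality \eqref{eq:noopen} gives
$$\sum_rm_ry_r\le\sum_i\langle z^i,u^i\rangle=\sum_i\big(\langle z^i,c^i\rangle+R_i(v^i)\big).$$
This replaces \eqref{eq:margins}, and \eqref{eq:shadow} replaces Lemma~\ref{lem:price}. No other step of Appendix~\ref{app:main} used the absence of blocked routes, so the bound follows. Tightness is shown in Appendix~\ref{app:tight}. \qed

\subsection{Proof of Theorem~\ref{thm:box}}\label{app:box}

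All $\beta_w$ are zero. Take $\rho=(k+3)/4$ in \eqref{eq:master}. In case \eqref{eq:boundary},
$$-(k+3)\,\Phi_\rho(X,Y)=\Big(2Y-\frac{k+3}2X\Big)^2+3X^2\ge0 .$$
In case \eqref{eq:interior} we have $2Y>(k+5)X$, so
$$\Phi_\rho(X,Y)\le\Big(\frac k{k+3}-\frac{k+3}{k+5}\Big)Y^2\le0 .$$
Hence $SW(y)\le SW(x)+\frac{k+3}4\Pi\le\frac{k+7}4SW(x)$. The lower bound is the second example in Appendix~\ref{app:tight}. \qed

\section{Numerical Examples}

Each priced link below has its own owner.

\subsection{Examples of social welfare loss}\label{app:tight}

\noindent{\bf Concave demand.}
Take $k$ links in series with zero latency, and let $P(q)=\min\{k,k+1-q\}$ on $[0,k+1]$. Let every price be $1$ and the flow be $1$. An SP that charges more sells nothing, and one that charges $t\le1$ earns at most $t(2-t)\le1$. This is an equilibrium with welfare and total revenue $k$, while $SW^*=k+k^2/2$. This proves Theorem~\ref{thm:main}(ii).

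For a regular version, fix $0<\eta<1$ and $n\ge2$. Give each link latency $\eta u/k$, and let
$$P(q)=\begin{cases}k+\eta+(1-\eta)(1-q^n)/n,&0\le q\le1,\\ k+\eta-(1-\eta)(q-1),&1\le q\le k+1.\end{cases}$$
When the others charge $1$, an SP that sells $q$ earns at most $q\,(P(q)-\eta q-k+1)$. This is concave, with maximum $1$ at $q=1$. So unit prices form a regular equilibrium with no unused route. As $\eta\to0$ and $n\to\infty$, the welfare ratio tends to $1+k/2$.

\medskip
\noindent{\bf A common valuation.}
Take $k$ links in series with latency $u/k$, and let $P=1$ on $[0,1]$. The flow is $(1-\sum_ep_e)^+$, so prices $1/(k+1)$ form an equilibrium. Its welfare is $k/(k+1)^2$, while $SW^*=1/4$.

\medskip
\noindent{\bf All customers served.}
Let $P=1$ on $[0,1]$. One route has $k$ links with zero latency, each priced at $1/k$. A second route is a single link with latency $bu$, where $b=1/2+1/k$, priced at $1/2$. The routes carry $2/(k+2)$ and $k/(k+2)$. At price $t$, an SP on the first route sells at most $(2/k-t)^+/b$, and the SP on the second sells at most $(1-t)^+/b$. The stated prices are therefore best responses. Welfare is $1-k/(2k+4)$, which tends to $1/2$, while $SW^*=1$.

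\subsection{An example with overlapping routes}

Consider the Braess network with origin $s$ and destination $t$. Links $sa$ and $bt$ have latency $u$, links $sb$ and $at$ have latency $1$, and the bridge $ab$ has latency $0$. Let $P=4$ on $[0,1]$. Charge $5/8$ on $sa$ and $bt$, $3/8$ on $sb$ and $at$, and $1/8$ on $ab$.

After any unilateral deviation some route has delivered price at most $3$, so all customers are served. If one owner changes its price to $\tau$, its sales are
\begin{align*}
&\min\big\{1,\ \max\{\tfrac54-\tau,\ \tfrac12(\tfrac{13}8-\tau),\ 0\}\big\}&&\text{on $sa$ or $bt$},\\
&\big(\min\{\tfrac34-\tau,\ \tfrac12(\tfrac{11}8-\tau)\}\big)^+&&\text{on $sb$ or $at$},\\
&(\tfrac12-2\tau)^+&&\text{on $ab$}.
\end{align*}
In each case the stated price maximizes revenue. The outer routes carry $3/8$ each and the bridge carries $1/4$, so no route is blocked and Theorem~\ref{thm:main} applies. Total congestion cost is $49/32$, against $3/2$ at the optimum, which leaves the bridge unused.

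\subsection{Blocked routes and unowned links}\label{app:limits}

Take two zero-latency links in series, with $P=1$ on $[0,1]$. Prices of $1$ on both form an equilibrium with no traffic, while $SW^*=1$. The route is blocked and can be opened. Some condition on unused routes is thus needed in Theorems~\ref{thm:main} and~\ref{thm:open}.

It also matters that every link has an owner. Consider the market of \citet{NZBHV15} with $P=1$ on $[0,1]$, a licensed band with constant latency $1-\eta$, and a free band with latency $u/(1-\eta)$. At a price $t\le\eta$ the incumbent can sell $1-(1-\eta)(1-\eta+t)$, and at a higher price it sells nothing. Its revenue increases on $[0,\eta]$, so it charges $\eta$ and welfare is $\eta^2$. At price zero welfare would be $\eta$. Both bands are used, yet the ratio of optimal to equilibrium welfare is at least $1/\eta$.

\end{document}
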